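# Rigidity of unconditional bases in Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a system which is an unconditional basis in two Sobolev spaces on the torus, of different smoothness and not both Hilbert spaces, must be essentially a wavelet basis. No locality, regularity or invariance of the system is assumed. In particular this applies to every orthonormal basis which is unconditional in a single space $L^s_p$ with $p\ne2$, $s\neq0$. For orthonormal bases we determine all Triebel–Lizorkin spaces $F^s_{p,q}$, $1<p,q<\infty$, with this rigidity property. The answer depends on $q$.

## 1. Introduction

Smooth wavelets are unconditional bases in all Sobolev spaces $L_p^s$, $1<p<\infty$ [Me]. For rougher systems the situation is more delicate. Answering a question of Triebel [T2], Seeger and Ullrich [SU] proved that the Haar system is an unconditional basis of $F^s_{p,q}$, $1<p,q<\infty$, exactly when
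$$\max\{-1/p',-1/q'\}<s<\min\{1/p,1/q\}.$$
Srivastava [Sr] treated spline wavelets, and the Schauder basis property was studied in [GSU].

These papers start from a given system and ask in which spaces it is unconditional. We ask the converse question: *which systems can be unconditional bases of Sobolev spaces at all?*

Banach space theory suggests that there are very many. The space $L_p^s$ is isomorphic to $L_p$, and only $\ell_1,\ell_2,c_0$ have a unique normalized unconditional basis up to equivalence [LZ]. The closest positive results known to us are the following.

- A uniformly bounded orthonormal system is not an unconditional basis of $L_p$, $p\ne2$ [Ga].
- Every basis of $L_p$ has a *block* basis equivalent to the Haar system [LP].
- The Hardy spaces $H_p$ with $p<1$ have a unique unconditional basis up to permutation [Wo].

We shall see that the freedom largely disappears once the basis has to serve in two spaces of different smoothness.

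Let $\{\psi_\lambda\}_{\lambda\in\Lambda}$ be the real orthonormal basis of periodized Meyer wavelets on $\mathbb T^d$. Let $\Lambda_j$ be its $j$th generation, and $N_j=\#\Lambda_j\approx2^{jd}$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

A biorthogonal system $\mathcal B=\{(e_n,e_n^*)\}$ of distributions is an *unconditional basis of $X$* if $e_n\in X$, $e_n^*\in X^*$, and $f=\sum_n\langle f,e_n^*\rangle e_n$ converges unconditionally for all $f\in X$. For an orthonormal basis of $L_2$ it is understood that $e_n^*=\bar e_n$. Define the *overlaps*
$$\omega_{n\lambda}=\langle e_n,\psi_\lambda\rangle\langle\psi_\lambda,e_n^*\rangle .$$
They do not depend on the normalization of $e_n$, and $\sum_n\omega_{n\lambda}=\sum_\lambda\omega_{n\lambda}=1$. In the orthonormal case $\omega_{n\lambda}=|\langle e_n,\psi_\lambda\rangle|^2$. Put
$$\Delta_j(\delta)=\frac1{N_j}\sum_{\lambda\in\Lambda_j}\ \sum_{n:\,|\omega_{n\lambda}|<\delta}|\omega_{n\lambda}|.$$
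We say that $\mathcal B$ is **of wavelet type** if
$$\lim_{\delta\to0}\ \sup_{j\ge0}\Delta_j(\delta)=0 .$$
For an orthonormal basis this means that almost all the energy of each wavelet generation is carried by elements $e_n$ which are strongly correlated with a single wavelet.

**Theorem 1.1.** *Let $1<p_0,p_1<\infty$ and $s_0,s_1\in\mathbb R$. Every common unconditional basis of $L^{s_0}_{p_0}(\mathbb T^d)$ and $L^{s_1}_{p_1}(\mathbb T^d)$ is of wavelet type if and only if*
$$s_0\ne s_1\quad\text{and}\quad(p_0,p_1)\ne(2,2).$$

Since $L_p^s=F^s_{p,2}$, the positive part is contained in the next theorem. All exponents $p,q$ in this paper lie in $(1,\infty)$.

**Theorem 1.2.** *(i) If $s_0\neq s_1$ and $p_0\ne q_0$, then every common unconditional basis of $F^{s_0}_{p_0,q_0}$ and $F^{s_1}_{p_1,q_1}$ is of wavelet type.*

*(ii) Every orthonormal basis which is unconditional in $F^s_{p,q}$ is of wavelet type if and only if one of the following holds:*

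- *(a) $p\ne q$ and $s\ne0$;*
- *(b) $p=q\neq2$ and $\dfrac{s}{d(1/p-1/2)}\notin[0,1)$.*

As in [SU], the second index matters. For $p<2$ and $0<s<d(1/p-1/2)$, rigidity holds in the Sobolev space $L_p^s$ and fails in the Besov space $B^s_{p,p}=F^s_{p,p}$.

### *Consequences*

Two families with the same index set are *equivalent in $X$* if corresponding finite linear combinations have comparable norms. A large overlap forces equivalence, so most of the wavelet coefficient characterization is inherited by $\mathcal B$.

**Theorem 1.3.** *Let $\mathcal B$ be an orthonormal basis of wavelet type, and let $0<\varepsilon<1$. There are $\delta>0$, a set $\Gamma\subset\Lambda$ with $\#(\Gamma\cap\Lambda_j)\ge\lfloor(1-\varepsilon)N_j\rfloor$ for all $j$, and an injection $n:\Gamma\to\mathbb N$ such that $\omega_{n(\lambda)\lambda}\ge\delta$ for all $\lambda\in\Gamma$. The families $\{e_{n(\lambda)}\}_{\lambda\in\Gamma}$ and $\{\psi_\lambda\}_{\lambda\in\Gamma}$ are equivalent in every $F^s_{p,q}$ in which $\mathcal B$ is an unconditional basis.*

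With one more space we recover the entire wavelet system. Write $H^\sigma=L_2^\sigma$.

**Theorem 1.4.** *Let $\mathcal B$ be an orthonormal basis which is unconditional in $L_{p_0}$ and in $H^\sigma$, for some $p_0\ne2$ and $\sigma\ne0$.*

*(i) A subfamily of $\mathcal B$ is equivalent to $\{\psi_\lambda\}_{\lambda\in\Lambda}$, simultaneously in all $F^s_{p,q}$ in which $\mathcal B$ is an unconditional basis.*

*(ii) This subfamily can be taken to be all of $\mathcal B$ if and only if $\inf_n\sup_\lambda|\langle e_n,\psi_\lambda\rangle|>0$.*

Donoho [Do] showed that an unconditional basis of a function class gives near optimal sparse approximation of that class. Rigidity gives a restriction in the opposite direction. Let $\sigma_N(f)$ be the error of best $N$-term approximation by $\mathcal B$ in $L_2$.

**Theorem 1.5.** *Let $d\ge2$, let $B\subset\mathbb T^d$ be a ball of radius $1/4$, and let $\mathcal B$ be an orthonormal basis of wavelet type. Then*
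$$\sup_{t\in\mathbb T^d}\sigma_N(\mathbf 1_{B+t})\gtrsim N^{-\frac1{2d-2}} .$$

This is the rate of wavelets. In the plane it equals $N^{-1/2}$, whereas curvelet frames achieve $N^{-1}(\log N)^{3/2}$ [CD]. Thus an orthonormal basis which improves on the wavelet rate for discs is not unconditional in any $L_p^s$ with $p\ne2$, $s\ne0$.

### *Guide through the paper*

In §2 we encode a basis by a nonnegative matrix. In §3 we show that this matrix is localized in frequency, and in §4 that it is concentrated on large entries. This proves the positive parts of Theorems 1.1 and 1.2. The counterexamples are in §5. Theorems 1.3 and 1.4 are proved in §6, and Theorem 1.5 in §7. We end with some remarks in §8.

The idea of testing an operator on many generations at once, so that the difference between $p$ and $q$ becomes visible, comes from Christ and Seeger [CS] and from [SU]. In those papers the operators are explicit. Here the idea is applied to operators about which nothing is known except their boundedness.

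## 2. Preliminaries

### 2.1. Sequence spaces

An index $\lambda\in\Lambda_j$ is a pair $(Q_\lambda,\iota)$, where $Q_\lambda$ is a dyadic cube of side $2^{-j}$ and $1\le\iota\le2^d-1$. The constant function is included in $\Lambda_0$, with $\iota=0$. We write $j(\lambda)=j$ and $\chi_\lambda=|Q_\lambda|^{-1/2}\mathbf 1_{Q_\lambda}$. Recall that $\|\psi_\lambda\|_1\lesssim2^{-jd/2}$.

We identify a distribution with its sequence $y$ of wavelet coefficients. By the wavelet characterization of Triebel–Lizorkin spaces ([Me], [FJ], [T1]) we may take
$$\|y\|_{F^s_{p,q}}=\Big\|\Big(\sum_\lambda\big(2^{j(\lambda)s}|y_\lambda|\chi_\lambda\big)^q\Big)^{1/q}\Big\|_p\tag{2.1}$$
as the norm of $X=F^s_{p,q}$. The dual space is $X^*=F^{-s}_{p',q'}$, with equivalent norms, and $\sum|y_\lambda z_\lambda|\le\|y\|_X\|z\|_{X^*}$.

Put $y^{[k]}=(\sum_{\mu\in\Lambda_k}|y_\mu|^2\chi_\mu^2)^{1/2}$ and $\theta=1/p-1/2$. Then
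$$\|y\|_X\approx\Big\|\Big(\sum_k(2^{ks}y^{[k]})^q\Big)^{1/q}\Big\|_p,\qquad
\|y\mathbf 1_{\Lambda_k}\|_X\approx2^{k(s-d\theta)}\Big(\sum_{\mu\in\Lambda_k}|y_\mu|^p\Big)^{1/p}.\tag{2.2}$$
In particular $\|\psi_\lambda\|_X\|\psi_\lambda\|_{X^*}\approx1$. Implicit constants may depend on $d$, the spaces and the basis.

### 2.2. The matrix of a basis

Let $\mathcal B$ be an unconditional basis of $X=F^s_{p,q}$. The multipliers $T_mf=\sum m_n\langle f,e_n^*\rangle e_n$, $|m_n|\le1$, are uniformly bounded on $X$, and their transposes are uniformly bounded on $X^*$. Taking the supremum of $|\langle T_m\psi_\lambda,\psi_\lambda\rangle|$ over $m$ gives
$$\sum_n|\omega_{n\lambda}|\lesssim1.\tag{2.3}$$
Write $u_{\lambda n}=\langle\psi_\lambda,e_n^*\rangle$ and $v_{n\mu}=\langle e_n,\psi_\mu\rangle$. Define
$$\alpha_{\mu\lambda}=\Big(\sum_n|u_{\lambda n}v_{n\mu}|^2\Big)^{1/2},\qquad\beta_{\lambda\mu}=\alpha_{\lambda\mu}\alpha_{\mu\lambda},$$
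and the sublinear operators
$$(\mathcal Ac)_\mu=\Big(\sum_\lambda\alpha_{\mu\lambda}^2|c_\lambda|^2\Big)^{1/2},\qquad(\mathcal A'c)_\mu=\Big(\sum_\lambda\alpha_{\lambda\mu}^2|c_\lambda|^2\Big)^{1/2}.$$
None of these objects depends on $X$. The matrix $\beta$ is symmetric. For an orthonormal basis $\alpha$ is symmetric too, so that $\mathcal A=\mathcal A'$ and $\beta_{\lambda\mu}=\alpha_{\mu\lambda}^2$.

**Lemma 2.1.** *For finitely supported $c$ we have $\|\mathcal Ac\|_X\lesssim\|c\|_X$ and $\|\mathcal A'c\|_{X^*}\lesssim\|c\|_{X^*}$. Moreover $\sup_\lambda\sum_\mu\beta_{\lambda\mu}<\infty$.*

*Proof.* Let $r_n$, $r'_\lambda$ be independent random signs. The $\mu$th wavelet coefficient of $T_r\sum r'_\lambda c_\lambda\psi_\lambda$ is
$$Z_\mu=\sum_{n,\lambda}r_nr'_\lambda c_\lambda u_{\lambda n}v_{n\mu}.$$
Two applications of Khinchine's inequality give $(\mathcal Ac)_\mu\lesssim\mathbb E|Z_\mu|$. Since (2.1) is a lattice norm, $\|\mathcal Ac\|_X\lesssim\mathbb E\|Z\|_X\lesssim\|c\|_X$. The transposed multipliers give the bound for $\mathcal A'$. Finally,
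$$\sum_\mu\beta_{\lambda\mu}=\sum_\mu(\mathcal A\psi_\lambda)_\mu(\mathcal A'\psi_\lambda)_\mu\lesssim\|\psi_\lambda\|_X\|\psi_\lambda\|_{X^*}\lesssim1.\qquad\square$$

**Lemma 2.2.** *For all $\lambda$ and $\delta>0$,*
$$\sum_{n:\,|\omega_{n\lambda}|<\delta}|\omega_{n\lambda}|\lesssim\sum_\mu\min\{\delta,\beta_{\lambda\mu}\}.$$

*Proof.* Since $\sum_\mu|\omega_{n\mu}|\ge1$, the left side is at most
$$\sum_\mu\ \sum_{n:\,|\omega_{n\lambda}|<\delta}|\omega_{n\lambda}\,\omega_{n\mu}|.$$
The inner sum is $O(\delta)$ by (2.3). It is also at most $\sum_n|u_{\lambda n}v_{n\mu}|\,|u_{\mu n}v_{n\lambda}|\le\beta_{\lambda\mu}$. $\square$

### 2.3. Basic reduction

Set
$$M_{jk}=\frac1{N_j}\sum_{\lambda\in\Lambda_j,\ \mu\in\Lambda_k}\beta_{\lambda\mu},\qquad
M_{jk}(\delta)=\frac1{N_j}\sum_{\lambda\in\Lambda_j,\ \mu\in\Lambda_k}\min\{\delta,\beta_{\lambda\mu}\},$$
with both equal to $0$ for $k<0$. By Lemma 2.2, $\Delta_j(\delta)\lesssim\sum_kM_{jk}(\delta)$. The symmetry of $\beta$ and Lemma 2.1 give $M_{jk}\lesssim N_k/N_j$, and hence
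$$\sum_{k<j-L}M_{jk}\lesssim2^{-Ld}.\tag{2.4}$$
Therefore $\mathcal B$ is of wavelet type if both of the following hold:
$$\lim_{L\to\infty}\ \sup_j\sum_{k>j+L}M_{jk}=0,\tag{F}$$
$$\lim_{\delta\to0}\ \sup_jM_{j,j+l}(\delta)=0\quad\text{for each }l\in\mathbb Z.\tag{S}$$

## 3. Localization in frequency

Let $\rho^j=N_j^{-1/2}\mathbf 1_{\Lambda_j}$. For every finite set $J\subset\mathbb N_0$,
$$\Big\|\sum_{j\in J}2^{-js}\rho^j\Big\|_{F^s_{p,q}}\approx(\#J)^{1/q}.\tag{3.1}$$
Define the functions
$$g_{jk}=(\mathcal A\rho^j)^{[k]},\qquad g'_{jk}=(\mathcal A'\rho^j)^{[k]},\qquad m_j=\sum_kg_{jk}g'_{jk}.$$
The Cauchy–Schwarz inequality, first in $\lambda$ and then pointwise in $\mu$, gives
$$M_{jk}\le\sum_{\mu\in\Lambda_k}(\mathcal A\rho^j)_\mu(\mathcal A'\rho^j)_\mu\le\int g_{jk}g'_{jk}.\tag{3.2}$$
If $\mathcal B$ is an unconditional basis of $F^s_{p,q}$, we put
$$a_j=\Big(\sum_k\big(2^{(k-j)s}g_{jk}\big)^q\Big)^{1/q},\qquad b_j=\Big(\sum_k\big(2^{-(k-j)s}g'_{jk}\big)^{q'}\Big)^{1/q'}.$$
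Then $m_j\le a_jb_j$. The operators $\mathcal A$ and $\mathcal A'$ are monotone in $|c|$. Hence Lemma 2.1 and (3.1) give, for all finite $J$,
$$\Big\|\max_{j\in J}a_j\Big\|_p\lesssim(\#J)^{1/q},\qquad\Big\|\max_{j\in J}b_j\Big\|_{p'}\lesssim(\#J)^{1/q'}.\tag{3.3}$$
In particular $\|a_j\|_p+\|b_j\|_{p'}\lesssim1$.

When $p\ne q$, one of the two bounds in (3.3) is better than the trivial one. This rules out concentration on small sets, by a disjointification argument of Kadec–Pełczyński type [KP].

**Lemma 3.1.** *If $\mathcal B$ is an unconditional basis of $F^s_{p,q}$ with $p\ne q$, then $\{m_j\}$ is uniformly integrable.*

*Proof.* Let $p<q$. By Hölder's inequality it suffices to show that $\{a_j^p\}$ is uniformly integrable. If it is not, there is $\eta>0$ such that $\int_Ea_j^p>2\eta$ for suitable $j$ and sets $E$ of arbitrarily small measure.

Given $R$, choose such pairs $(j_i,E_i)$, $i=1,\dots,R$, successively. Take $E_i$ so small that $\int_{E_i}a_{j_h}^p<\eta/R$ for all $h<i$. The sets $E_i'=E_i\setminus\bigcup_{h>i}E_h$ are disjoint, and $\int_{E_i'}a_{j_i}^p>\eta$. By (3.3),
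$$R\eta\le\int\max_{i\le R}a_{j_i}^p\lesssim R^{p/q},$$
which is false for large $R$.

If $p>q$, then $p'<q'$, and the same argument applies to $b_j^{p'}$. $\square$

**Proposition 3.2.** *Under the hypotheses of Theorem 1.2(i), property* (F) *holds.*

*Proof.* By Lemma 3.1 the $m_j$ are uniformly integrable. Let $s_+>s_-$ be the two smoothness indices. Form $a_j$ in the space of smoothness $s_+$, and $b_j$ in the space of smoothness $s_-$. The set $G_j=\{a_j\le R,\ b_j\le R\}$ has complement of measure $O(1/R)$. On $G_j$,
$$g_{jk}\,g'_{jk}\le R^2\,2^{-(k-j)(s_+-s_-)}.$$
By (3.2),
$$\sum_{k>j+L}M_{jk}\le\int_{\mathbb T^d\setminus G_j}m_j+CR^2\,2^{-L(s_+-s_-)}.$$
Choose first $R$ and then $L$ large. Both terms are then small, uniformly in $j$. $\square$

## 4. Concentration on large entries

**Proposition 4.1.** *If $\mathcal B$ is an unconditional basis of $X=F^s_{p,q}$ with $(p,q)\ne(2,2)$, then* (S) *holds.*

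*Proof.* Passing from $(X,\mathcal A)$ to $(X^*,\mathcal A')$ transposes $\alpha$ and leaves $\beta$ unchanged. So we may assume that either $p<2$, or $p=2$ and $q<2$. Constants may depend on $l$ in this proof.

Lemma 2.1 and (2.2) give
$$\sum_{\mu\in\Lambda_{j+l}}\alpha_{\mu\lambda}^p\lesssim1\qquad(\lambda\in\Lambda_j,\ l\in\mathbb Z).\tag{4.1}$$

*The case $p<2$.* We have
$$\min\{\delta,\beta_{\lambda\mu}\}\le\delta^{1-p/2}\beta_{\lambda\mu}^{p/2}\le\delta^{1-p/2}(\alpha_{\mu\lambda}^p+\alpha_{\lambda\mu}^p).$$
Using (4.1) for $l$ and for $-l$, we get $M_{j,j+l}(\delta)\lesssim\delta^{1-p/2}$.

*The case $p=2$, $q<2$.* Now $p'=2$, so (4.1) also holds for the transposed matrix. Let
$$S_{j,l}(\delta)=2^{-jd}\sum_{\mu\in\Lambda_{j+l}}t_\mu,\qquad t_\mu=\sum_{\lambda\in\Lambda_j}\min\{\delta,\alpha_{\mu\lambda}^2\}\lesssim1 .$$
For $a,b\ge0$ one has $\min\{\delta,ab\}\le b\min\{\sqrt\delta,a\}+a\min\{\sqrt\delta,b\}$. With Cauchy–Schwarz and (4.1) this gives
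$$M_{j,j+l}(\delta)\lesssim S_{j,l}(\delta)^{1/2}+S_{j+l,-l}(\delta)^{1/2}.$$
It therefore suffices to show that $\sup_jS_{j,l}(\delta)\to0$ as $\delta\to0$, for every $l$.

Suppose this fails for some $l$. For fixed $j$, $S_{j,l}(\delta)$ decreases to $0$ as $\delta\downarrow0$. Hence there is $\eta>0$ such that, for every $\delta$, infinitely many $j$ satisfy $S_{j,l}(\delta)>\eta$. Take $\delta=1/R$ and a set $J$ of $R$ such generations.

For $\lambda\in\Lambda_j$, $j\in J$, let $\xi_\lambda\in\{0,1\}$ be independent random variables with mean $1/R$. Put
$$c_\lambda=2^{-js}|Q_\lambda|^{1/2}\xi_\lambda$$
for these $\lambda$, and $c_\lambda=0$ otherwise. At each point, $\sum\xi_\lambda\mathbf 1_{Q_\lambda}$ is binomial with mean at most $2^d$. Since $2/q\le2$,
$$\mathbb E\|c\|_X^2=\mathbb E\int\Big(\sum\xi_\lambda\mathbf 1_{Q_\lambda}\Big)^{2/q}\lesssim1.\tag{4.2}$$
For $\mu\in\Lambda_{j+l}$, $j\in J$, define
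$$W_\mu=R\sum_{\lambda\in\Lambda_j}\xi_\lambda\min\{\delta,\alpha_{\mu\lambda}^2\}.$$
Then $\mathbb EW_\mu=t_\mu$ and $\mathbb EW_\mu^2\le t_\mu^2+R\delta t_\mu\lesssim t_\mu$. Hölder's inequality between the exponents $q/2<1<2$ now yields $\mathbb EW_\mu^{q/2}\gtrsim t_\mu$. Furthermore,
$$2^{(j+l)s}(\mathcal Ac)_\mu\,\chi_\mu\gtrsim(W_\mu/R)^{1/2}\,\mathbf 1_{Q_\mu}.$$
The $L_2$ norm on $\mathbb T^d$ dominates the $L_q$ norm, so
$$\mathbb E\|\mathcal Ac\|_X^q\gtrsim R^{-q/2}\sum_{j\in J}2^{-jd}\sum_{\mu\in\Lambda_{j+l}}t_\mu\ge\eta R^{1-q/2}.$$
For large $R$ this contradicts (4.2) and Lemma 2.1. $\square$

*Proof of the positive parts of Theorems 1.1 and 1.2.* Theorem 1.2(i) follows from §2.3 and Propositions 3.2 and 4.1. It contains the "if" part of Theorem 1.1. It also gives case (a) of Theorem 1.2(ii), with $L_2=F^0_{2,2}$ as the second space.

Consider case (b). Property (S) holds by Proposition 4.1. Passing to the dual basis in $X^*$ changes neither the overlaps nor $s/(d\theta)$. So we may assume $p=q<2$, and then either $s<0$ or $s\ge d\theta$.

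If $s<0$, then $g_{jk}=g'_{jk}$ and $p'>2$. By (3.2) and (3.3),
$$M_{jk}\le\|g'_{jk}\|_{p'}^2\lesssim2^{2(k-j)s},$$
which gives (F).

If $s\ge d\theta$, then $X$ is a weighted $\ell_p$ space whose weight $2^{j(s-d\theta)}$ is nondecreasing in $j$. Lemma 2.1 gives $\sum_{j(\mu)\ge j(\lambda)}\alpha_{\mu\lambda}^p\lesssim1$. Since $\beta_{\lambda\mu}=\alpha_{\mu\lambda}^2$, it follows that
$$\sum_{k\ge j}M_{jk}(\delta)\lesssim\delta^{1-p/2}.$$
The terms with $k<j$ are controlled by (2.4) and (S). $\square$

## 5. Bases which are not of wavelet type

The trigonometric system is unconditional in every $H^s$, and its overlaps with $\psi_\lambda$ are $O(2^{-j(\lambda)d})$. This settles the case $p_0=p_1=2$ of Theorem 1.1 and the case $p=q=2$ of Theorem 1.2(ii). The other cases come from a single construction.

**Proposition 5.1.** *There is a real symmetric orthogonal matrix $U=(U_{\mu\lambda})$ with*
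$$\lim_{j(\lambda)\to\infty}\ \sup_\mu|U_{\mu\lambda}|=0\tag{5.1}$$
*which is bounded (i) on all spaces $F^0_{p,q}$; or alternatively (ii) on a given space $F^s_{p,p}$ with $p\neq2$ and $0<s/(d\theta)<1$.*

*Proof.* We let $U$ fix the constant function and work with the remaining indices.

Let $\kappa(j)=2j+j_0$, with $j_0\ge1$. To each $\lambda=(Q,\iota)\in\Lambda_j$ we attach a block $C(\lambda)$ of $n_j$ indices $(Q',\iota)\in\Lambda_{\kappa(j)}$ with $Q'\subset Q$. The numbers $n_j\to\infty$ will be chosen below. Distinct blocks are disjoint, so
$$V\psi_\lambda=n_j^{-1/2}\sum_{\mu\in C(\lambda)}\psi_\mu$$
defines an isometry of $\ell_2$.

Each $\psi_\mu$ is annihilated by some power of $V^*$. Thus the projections $E_t=V^tV^{*t}$ decrease from $I$ to $0$. The ranges $Y_t$ of $E_t-E_{t+1}$ form an orthogonal decomposition (the Wold decomposition), and $VY_t=Y_{t+1}$. Put
$$P=\sum_{t\ge0}(E_{2t}-E_{2t+1}),\qquad U=VP+PV^*.$$
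The operator $U$ acts as $V$ on $Y_{2t}$ and as $V^*$ on $Y_{2t+1}$. It is therefore a self-adjoint involution. Its entries are
$$U_{\mu\lambda}=\langle\psi_\lambda,PV^*\psi_\mu\rangle+\langle V^*\psi_\lambda,P\psi_\mu\rangle .$$
Since $n_j\to\infty$, we have $\|V^*\psi_\lambda\|_2\to0$ as $j(\lambda)\to\infty$. So the second term tends to $0$ uniformly in $\mu$, and the first is uniformly small when $j(\mu)$ is large. For each of the finitely many remaining $\mu$, the first term is a coordinate of a fixed $\ell_2$ sequence. This proves (5.1).

It remains to arrange that $V$, $V^*$ and $P$ are bounded.

(i) Take $j_0=1$, and let $C(\lambda)$ contain all admissible indices. Identify $y$ with the family of dyadic step functions
$$f_{j,\iota}=\sum_{|Q|=2^{-jd}}y_{(Q,\iota)}|Q|^{-1/2}\mathbf 1_Q .$$
The $F^0_{p,q}$ norm of $y$ is the $L_p(\ell_q)$ norm of this family. Let $\mathbb E_j$ be the averaging operator over dyadic cubes of side $2^{-j}$. Then:

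- $V$ moves $f_{j,\iota}$ to position $(\kappa(j),\iota)$;
- $V^*$ moves $\mathbb E_jf_{\kappa(j),\iota}$ to position $(j,\iota)$;
- $E_t$ replaces $f_{k,\iota}$ by $\mathbb E_if_{k,\iota}$ if $k=\kappa^t(i)$, and by $0$ if there is no such $i$.

Hence $P$ deletes some of the martingale differences of each component. Let $S$ denote the dyadic square function, including the mean value term. The UMD property of $\ell_q$ and Khinchine's inequality give
$$\|(f_k)\|_{L_p(\ell_q)}\approx\|(Sf_k)\|_{L_p(\ell_q)};$$
see [HNVW]. Deleting martingale differences decreases $S$, so all three operators are bounded.

(ii) Let $\gamma=d-s/\theta\in(0,d)$ and $\nu_j=2^{-\lfloor\gamma j\rfloor}$. Choose $j_0$ with $(d-\gamma)j_0\ge1$, and set $n_j=\nu_j/\nu_{\kappa(j)}$. These are integers tending to infinity. Also $n_j\le2^{d(\kappa(j)-j)}$, so the blocks can be chosen.

Give each $\lambda\in\Lambda_j$ the mass $\nu_j$, and identify $y$ with the function $\lambda\mapsto\nu_{j(\lambda)}^{-1/2}y_\lambda$. Since $\nu_j^\theta\approx2^{j(s-d\theta)}$, this identifies $F^s_{p,p}$ with $L_p(\nu)$. The block $C(\lambda)$ has the same mass as $\lambda$. Therefore $V$ is an isometry of $L_p(\nu)$ and $V^*$ is a contraction.

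Call $\lambda$ a root if it lies in no block, and let $C^h(\lambda)$ be the set of its descendants of order $h$. These sets, over all roots and all $h\ge0$, partition the index set. On each $C^h(\lambda)$, the operators $E_0,\dots,E_h$ are nested conditional expectations, and $E_t=0$ for $t>h$. So $P$ acts there as a martingale transform. By Burkholder's inequality it is bounded on $L_p(\nu)$. $\square$

Since $U=U^{-1}$, the functions $e_\mu=U\psi_\mu$ form an orthonormal basis which is unconditional wherever $U$ is bounded. Its overlaps are $U_{\mu\lambda}^2$. By (5.1), for every $\delta>0$ we have $\Delta_j(\delta)=1$ for all large $j$. This completes the proof of Theorem 1.2(ii).

If $s_0=s_1=s$ in Theorem 1.1, take $U$ from (i) and let $D=\operatorname{diag}(2^{j(\lambda)s})$. The involution $D^{-1}UD$ is bounded on every $F^s_{p,q}$. The image of the wavelet basis under it again has overlaps $U_{\mu\lambda}^2$. This completes the proof of Theorem 1.1.

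## 6. Wavelet subsystems

The next lemma is a version of the large coefficient technique from the uniqueness theory of unconditional bases. That technique, and its combination with Hall's theorem and the Cantor–Bernstein principle, are standard there; see [CK], [Wo].

**Lemma 6.1.** *Let $\mathcal B$ be an unconditional basis of $X=F^s_{p,q}$. Let $n:\Gamma\to\mathbb N$ be injective, with $|\omega_{n(\lambda)\lambda}|\ge\delta$ for all $\lambda\in\Gamma$. Put $\tilde e_\lambda=e_{n(\lambda)}/v_{n(\lambda)\lambda}$. Then, for $c$ finitely supported in $\Gamma$,*
$$\|c\|_X\lesssim\Big\|\sum c_\lambda\tilde e_\lambda\Big\|_X\lesssim\delta^{-1}\|c\|_X .$$
*If $\mathcal B$ is orthonormal, then $\{e_{n(\lambda)}\}$ is itself equivalent to $\{\psi_\lambda\}_{\lambda\in\Gamma}$ in $X$.*

*Proof.* For independent signs $r_\lambda$ we have
$$c_\mu=\mathbb E\,r_\mu\Big\langle\sum_\lambda r_\lambda c_\lambda\tilde e_\lambda,\psi_\mu\Big\rangle.$$
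The first inequality follows from the unconditionality of both bases. It holds in the same way in $X^*$ for the functionals $\tilde e^*_\lambda=e^*_{n(\lambda)}/u_{\lambda n(\lambda)}$.

Let $g\in X^*$, and sum over the support of $c$:
$$\sum_\lambda\langle e_{n(\lambda)},g\rangle\,e_{n(\lambda)}^*=\sum_\lambda\omega_{n(\lambda)\lambda}\langle\tilde e_\lambda,g\rangle\,\tilde e^*_\lambda .$$
The left side has norm $O(\|g\|_{X^*})$. Hence the sequence $(\langle\tilde e_\lambda,g\rangle)_\lambda$ has $X^*$ norm $O(\delta^{-1}\|g\|_{X^*})$. The second inequality follows by duality.

In the orthonormal case $\sqrt\delta\le|v_{n(\lambda)\lambda}|\le1$, so the normalization can be dropped. $\square$

*Proof of Theorem 1.3.* Choose $\delta$ with $\sup_j\Delta_j(\delta)\le\varepsilon$. For fixed $J$, consider the following network.

- A source is joined to a node for each $j\le J$, with capacity $\lfloor(1-\varepsilon)N_j\rfloor$.
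- The node $j$ is joined to each $\lambda\in\Lambda_j$.
- The node $\lambda$ is joined to each $n$ with $\omega_{n\lambda}\ge\delta$.
- Each $n$ is joined to a sink.

The edges of the last three kinds have capacity one. The matrix $\omega$ is doubly stochastic. Its entries of size at least $\delta$, scaled down in each generation, therefore define a flow which saturates all edges leaving the source. By the integral flow theorem there is an integer flow with the same property. This is the required matching for the generations $j\le J$.

Each $\lambda$ has at most $1/\delta$ neighbours, so a diagonal argument gives a matching for all generations. Now apply Lemma 6.1. $\square$

For Theorem 1.4 we use a standard observation. Suppose that $\lambda\mapsto\lambda'$ is injective, $Q_{\lambda'}\subset Q_\lambda$, and $j(\lambda')-j(\lambda)$ is bounded. Then $\chi_{\lambda'}\lesssim\chi_\lambda\lesssim\mathcal M\chi_{\lambda'}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. By the Fefferman–Stein inequality,
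$$\{\psi_{\lambda'}\}\ \text{is equivalent to}\ \{\psi_\lambda\}\ \text{in every }F^s_{p,q}.\tag{6.1}$$

*Proof of Theorem 1.4.* Let $r=\min\{p_0,p_0'\}<2$. Suppose a sequence $y$ satisfies $\|y\|_X\lesssim\|\psi_\lambda\|_X$ for $X=H^\sigma$, $H^{-\sigma}$ and $L_r$. By (2.2), with $j=j(\lambda)$,
$$\sum_{\mu\in\Lambda_k}|y_\mu|^2\lesssim4^{-|\sigma||k-j|},\qquad\sum_{\mu\in\Lambda_k}|y_\mu|^r\lesssim2^{C|k-j|}.$$
Consequently, for every $L$,
$$\sum_\mu\min\{\delta,|y_\mu|^2\}\lesssim4^{-|\sigma|L}+C_L\,\delta^{1-r/2}.\tag{6.2}$$

(i) Since $\mathcal A=\mathcal A'$, Lemma 2.1 shows that (6.2) applies to $y=\mathcal A\psi_\lambda$. By Lemma 2.2 there is $\delta>0$ such that
$$\sum_{n:\,\omega_{n\lambda}\ge\delta}\omega_{n\lambda}\ge\tfrac12\qquad\text{for every }\lambda.$$
Assign to each $\lambda$ a set $D(\lambda)$ of two indices of generation $j(\lambda)+2$ whose cubes lie in $Q_\lambda$. There are enough indices to make these sets pairwise disjoint. Join $\lambda$ to $n$ if $\omega_{n\mu}\ge\delta$ for some $\mu\in D(\lambda)$.

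Since $\sum_\mu\omega_{n\mu}=1$, a finite set $A\subset\Lambda$ has at least $2\,\#A\cdot\frac12$ neighbours. Each $\lambda$ has finitely many neighbours. Hall's theorem gives an injection $\lambda\mapsto n(\lambda)$ and indices $\lambda'\in D(\lambda)$ with $\omega_{n(\lambda)\lambda'}\ge\delta$. Lemma 6.1 and (6.1) prove (i).

(ii) Suppose that each $n$ has an index $\lambda(n)$ with $\omega_{n\lambda(n)}\ge\delta$. Each $\lambda$ is used at most $1/\delta$ times. For a fixed large $L$ we can therefore choose distinct indices $\tilde\lambda(n)$ of generation $j(\lambda(n))+L$ whose cubes lie in $Q_{\lambda(n)}$.

Split $\mathbb N$ into finitely many sets on which $\lambda(\cdot)$ is injective, and use Lemma 6.1 and (6.1) on each. By unconditionality, $\{e_n\}$ is equivalent to $\{\psi_{\tilde\lambda(n)}\}$.

We now have injections in both directions, and each is an equivalence in all the spaces concerned. The Cantor–Bernstein bijection agrees with one of them on a subset of $\Lambda$, and with the inverse of the other on the complement. It is therefore also an equivalence in these spaces.

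Conversely, suppose $T\psi_\lambda=e_{n(\lambda)}$ defines an equivalence onto all of $\mathcal B$. Then $T$ is unitary, and it is an automorphism of $L_{p_0}$ and of $H^\sigma$. Since $T=(T^*)^{-1}$, it is also bounded on $L_{p_0'}$ and $H^{-\sigma}$. So (6.2) applies to the unit vectors $y=T\psi_\lambda$. For suitable $L$ and $\delta$ the left side of (6.2) is less than $1$, uniformly in $\lambda$. This forces $\sup_\mu|y_\mu|^2\ge\delta$. $\square$

## 7. Approximation of balls

We prove Theorem 1.5. For $j\ge2$ let $h=(2^{-j},0,\dots,0)$ and
$$F_t=\mathbf 1_{B+t}-\mathbf 1_{B+t+h}.$$
The number $A=\|F_t\|_2$ does not depend on $t$, and $A\approx2^{-j/2}$. The classical decay of the Fourier transform of a ball gives
$$|\widehat{F_0}(\xi)|\lesssim\min\{1,2^{-j}|\xi|\}\,(1+|\xi|)^{-(d+1)/2}.$$
Let $g$ lie in the span of generation $k$. Plancherel's theorem, with (2.1) for $H^{-(d\pm1)/2}$, yields
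$$\int|\langle F_t,g\rangle|^2\,dt\lesssim\min\{1,4^{k-j}\}\,2^{-k(d+1)}\|g\|_2^2.\tag{7.1}$$
So the mean energy of $F_t$ in generation $k$ is $O(2^{-j}2^{-|k-j|})$.

Let $\Lambda^*=\bigcup_{|k-j|\le L}\Lambda_k$, and let $R_t$ be the part of the wavelet expansion of $F_t$ outside $\Lambda^*$. Fix $L$, independently of $j$, so that $\int\|R_t\|_2^2\,dt\le A^2/100$. Write
$$\langle F_t-R_t,\bar e_n\rangle=\sum_{\lambda\in\Lambda^*}\langle F_t,\psi_\lambda\rangle\,u_{\lambda n}=G_n(t)+H_n(t),$$
where $G_n$ contains the terms with $\omega_{n\lambda}\ge\delta$ and $H_n$ the others.

For $\lambda\in\Lambda^*$ we have $|\langle F_t,\psi_\lambda\rangle|\le\|\psi_\lambda\|_1\lesssim2^{-jd/2}$. Since $\sum_\lambda|u_{\lambda n}|^2=1$,
$$|G_n(t)|\lesssim\delta^{-1/2}2^{-jd/2}.$$
By (7.1),
$$\sum_n\int|H_n(t)|^2\,dt\lesssim2^{-j(d+1)}\sum_{\lambda\in\Lambda^*}\ \sum_{n:\,\omega_{n\lambda}<\delta}\omega_{n\lambda}\lesssim2^{-j}\sup_k\Delta_k(\delta).$$
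Since $\mathcal B$ is of wavelet type, we can fix $\delta$, independently of $j$, so that the left side is at most $A^2/100$. Then for some $t$,
$$\|R_t\|_2+\Big(\sum_n|H_n(t)|^2\Big)^{1/2}\le A/5.$$
For this $t$, the projection of $F_t$ onto the span of any $2N$ elements of $\mathcal B$ has norm at most
$$A/5+C\delta^{-1/2}N^{1/2}2^{-jd/2}.$$
This is at most $A/2$ if $N\le c\,2^{j(d-1)}$ with $c$ small. For such $N$,
$$A/2\le\sigma_{2N}(F_t)\le\sigma_N(\mathbf 1_{B+t})+\sigma_N(\mathbf 1_{B+t+h}).$$
Given $N$, take the least $j\ge2$ with $N\le c\,2^{j(d-1)}$. Then $A\approx N^{-1/(2d-2)}$, and the theorem follows. $\square$

## 8. Concluding remarks

**8.1.** Exceptional basis elements do occur. On $\mathbb T^2$, the tensor product of two one-dimensional Meyer bases is unconditional in $L_p$ and in $H^1$. It contains wavelets of generation $j$ in $x_1$ which are constant in $x_2$. Their inner products with the isotropic wavelets of generation $k$ are $O(\min\{2^{j/2-k},2^{-|k-j|}\})$. These tend to $0$ as $j\to\infty$, uniformly in $k$. So the condition in Theorem 1.4(ii) is not automatic.

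**8.2.** The bases obtained from Proposition 5.1 are images of the wavelet basis under automorphisms. They show that correlation with wavelets can be lost, and Theorems 1.1 and 1.2 are sharp in that sense. We do not claim that abstract equivalence to wavelets fails in those cases.

**8.3.** Lemma 3.1 is qualitative. In general our proof gives no rate for $\sup_j\Delta_j(\delta)$ in terms of the unconditional constants alone, and it would be interesting to know whether one exists. We have also not treated $\mathbb R^d$, where the counting argument behind (2.4) is not available in this form.
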